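# Randomly weighted Voronoi diagrams: linear size in every dimension and tight bounds in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Take any $n$ weighted points in $\mathbb R^d$, with $d$ fixed, and perturb the weights independently by small random factors. We prove that the multiplicatively weighted Voronoi diagram then has expected size linear in $n$. Gaussian noise of width $\sigma$ on the logarithms of the weights gives $O(n/\sigma^{d-1})$ vertices. Laplace noise gives $O(n\sigma^{-(d-1)/2}\log(2/\sigma))$ faces in total.

We also determine the worst-case expected complexity in the planar random-weight model of Har-Peled and Raichel: it is $\Theta(n\log n)$. For uniformly distributed weights it is $\Theta(n)$ for every point set, and a simple algorithm builds the diagram in $O(n\log n)$ expected time.

## 1. Introduction

Let $s_1,\dots,s_n$ be distinct points (*sites*) in $\mathbb R^d$, $d\ge2$, with weights $w_i>0$. The *nearest sites* of a point $x$ are those minimizing $|x-s_i|/w_i$. Let $F_I$ be the set of points whose nearest sites are exactly those indexed by $I$. The connected components of the sets $F_I$ are the *faces* of the multiplicatively weighted Voronoi diagram. Its *complexity* is the number of faces, and its *vertices* are the faces of dimension zero. Implicit constants depend only on $d$.

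### Previous results

In the plane, the worst-case complexity is $\Theta(n^2)$ [1]. In $\mathbb R^d$, even the unweighted diagram can have $\Theta(n^{\lceil d/2\rceil})$ vertices.

Har-Peled and Raichel [10] observed that the quadratic planar examples are brittle under small changes of the weights. They studied arbitrary planar sites whose weights are independent and identically distributed (i.i.d.), or randomly permuted. They proved expected complexity $O(n\log^2n)$ and gave an algorithm with expected time $O(n\log^3 n)$.

Held and de Lorenzo [11] gave and implemented a simpler algorithm with expected time $O(n\log^4n)$. Their experiments, with weights uniform in $[0,1]$, suggested linear complexity and running time $O(n\log^2 n)$.

Linear bounds are known when the *locations* are random [2, 6, 7]. In the plane they are also known for weights drawn uniformly from a set of constant size [7]. For arbitrary sites in $\mathbb R^d$, there are *approximate* diagrams with $O(n\varepsilon^{1-d}\log(1/\varepsilon))$ cube-based cells [9].

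We know of no earlier near-linear bound for exact diagrams of arbitrary sites in dimension $d\ge3$, or for perturbations of arbitrary weights in the plane. We also know of no earlier superlinear lower bound in the model of [10].

### New results

Write $u_i=\log w_i$. If $u_i$ has density $h_i$, its *hazard rate* is $\eta_i(v)=h_i(v)/\Pr[u_i>v]$. Where the denominator vanishes, set $h_i=\eta_i=0$.

**Theorem 1.** Fix any $n$ sites in $\mathbb R^d$. Let the $u_i$ be independent with densities, not necessarily identical. Put $Y_i=\eta_i(u_i)^{d-1}$. The number $V$ of vertices satisfies
$$\mathbb E V\le C_d\,\mathbb E\Big[\sum_iY_i-\max_iY_i\Big].$$

**Corollary 2.** Start with arbitrary sites and arbitrary weights.

- (a) Multiply the weights by $e^{\sigma Z_i}$, with $Z_i$ independent standard Gaussians. Then $\mathbb EV=O(n/\sigma^{d-1})$.
- (b) For every $\varepsilon>0$, the weights can be multiplied by factors in $[1,e^\varepsilon]$ so that the exact diagram has $O(n/\varepsilon^{d-1})$ vertices.
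- (c) In the plane, add to the $u_i$ any independent noise with densities at most $\phi$, where $\phi\ge1$. The expected complexity is $O(\phi n\log n)$.

For noise with an exponential or heavier upper tail, we bound the faces of all dimensions and halve the exponent.

**Theorem 3.** Fix any $n$ sites in $\mathbb R^d$ and $0<\sigma\le1$. Let the $u_i$ be independent with densities, and suppose $\Pr[u_i>v+\sigma]\ge\frac12\Pr[u_i>v]$ for all $i$ and $v$. Then the expected complexity is
$$O\big(n\,\sigma^{-(d-1)/2}\log(2/\sigma)\big).$$
The exponent of $1/\sigma$ cannot be reduced below $d/2-O(\sqrt d)$.

The hypothesis holds, for example, when Laplace noise of scale $2\sigma$ is added to arbitrary log-weights.

The remaining theorems concern the model of [10]. As in that paper, we assume that the diagram is generic (Section 2). This is automatic for independent weights with densities.

**Theorem 4.** For any $n$ planar sites with i.i.d. or uniformly permuted weights, the expected complexity is $O(n\log n)$.

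This is tight: for every large $n$, some sites and some weight distribution give $\Omega(n\log n)$. Moreover, for every sequence $\alpha_n\to0$, there is a single distribution that, with suitable sites, gives at least $\alpha_n n\log n$ for infinitely many $n$.

**Theorem 5.** Give any $n$ planar sites i.i.d. weights with density at most $\phi$ on $(0,1]$. The expected complexity is $O(n\log(2\phi))$, and the diagram can be computed on a real RAM in expected time $O(n\log n\log(2\phi))$. In particular, uniform weights give size $O(n)$ and time $O(n\log n)$.

The algorithm does not need to know the distribution. In the full setting of Theorem 4, it takes expected time $O(n\log^2n)$.

## 2. Notation

Put
$$g_i(x)=\log|x-s_i|,\qquad f_i=g_i-u_i,\qquad \zeta_i=\nabla g_i=\frac{x-s_i}{|x-s_i|^2}.$$
The nearest sites minimize $f_i$. We sometimes index these quantities by the site itself. Let $B_I$ be the set where all $f_i$, $i\in I$, agree.

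The diagram is *generic* if, wherever there are several nearest sites, their gradients $\zeta_i$ are affinely independent.

Suppose the weights are independent with densities. Apply Sard's theorem to $x\mapsto(g_j-g_a)_{j\in I\setminus\{a\}}$, where $a\in I$. Almost surely, for every $I$, the gradients indexed by $I$ are affinely independent on all of $B_I$. Then the diagrams of all subsets of the sites are generic. Each $B_I$ with $|I|\ge2$ is empty or a sphere of dimension $d+1-|I|$.

We will also use inversion. Place a site $s$ at the origin and set $y=x/|x|^2$. For any other site $p$,
$$\psi_p(y):=e^{2(f_p(x)-f_s(x))}=\frac{w_s^2}{w_p^2}\big(1-2\langle p,y\rangle+|p|^2|y|^2\big).\tag{1}$$
Thus the region where $p$ is at least as near as $s$ becomes the ball $\{\psi_p\le1\}$.

## 3. A conservation law: proof of Theorem 1

The facets of every generic diagram carry a natural measure whose total mass depends only on $n$ and $d$. We bound the expected density of vertices by the density of this measure. The unweighted planar version of the measure appears in work of Bøgvad and Hägg on zeros of derivatives [3].

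Let $\omega$ be the area of the unit sphere in $\mathbb R^d$, and put $X_i=|\zeta_i|^{d-2}\zeta_i=(x-s_i)/|x-s_i|^d$. Integrals over hypersurfaces use surface measure.

**Lemma 6.** In a generic diagram with $n\ge1$ sites,
$$\sum_{i<j}\int_{F_{\{i,j\}}}\frac{\langle X_i-X_j,\zeta_i-\zeta_j\rangle}{|\zeta_i-\zeta_j|}=\omega(n-1).\tag{2}$$
Consequently,
$$\sum_{i<j}\int_{F_{\{i,j\}}}|\zeta_i-\zeta_j|^{d-1}\le2^{d-1}\omega(n-1).$$

*Proof.* For vectors $a,b$,
$$\begin{aligned}\big\langle|a|^{d-2}a-|b|^{d-2}b,\,a-b\big\rangle&=\tfrac12\big(|a|^{d-2}+|b|^{d-2}\big)|a-b|^2+\tfrac12\big(|a|^{d-2}-|b|^{d-2}\big)\big(|a|^2-|b|^2\big)\\&\ge2^{1-d}|a-b|^d.\end{aligned}$$
So the integrands in (2) are nonnegative, and (2) implies the second claim.

The field $X_i$ is divergence-free away from $s_i$ and has flux $\omega$ out of $s_i$. The site $s_i$ is interior to its cell $F_{\{i\}}$. The outer normal of this cell on $F_{\{i,j\}}$ is $(\zeta_i-\zeta_j)/|\zeta_i-\zeta_j|$.

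Apply the divergence theorem to $X_i$ on the part of the cell inside a large ball of radius $R$, and sum over $i$. The total flux is $n\omega$. On the bounding sphere, every $X_i$ has normal component $(1+o(1))R^{1-d}$, so the sphere contributes $\omega+o(1)$. Letting $R\to\infty$ gives (2). ∎

Let $m_{ab}$ be the integral of $|\zeta_a-\zeta_b|^{d-1}$ over those points of $B_{\{a,b\}}$ where at most $d-1$ sites are strictly nearer than $s_a$.

**Lemma 7.** Almost surely, every set $H$ of indices satisfies
$$\sum_{\{a,b\}\subseteq H}m_{ab}\le4^d\omega\,(|H|-1)_+.$$

*Proof.* We use Clarkson–Shor sampling [4]. Keep each site of $H$ independently with probability $1/2$. Almost every point counted in $m_{ab}$ lies on an $\{a,b\}$-facet of the sample's diagram with probability at least $2^{-(d+1)}$. Apply Lemma 6 to the sample and take expectations. ∎

**Proof of Theorem 1.** For $2\le|I|\le d+1$ and $a\in I$, let $J_I(x)$ be the volume of the parallelepiped spanned by the vectors $\zeta_j-\zeta_a$, $j\in I\setminus\{a\}$. It does not depend on $a$. For every nonnegative Borel function $\Psi(x,u)$ we have the Kac–Rice formula
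$$\mathbb E\int_{B_I}\Psi\,d\mathcal H^{d+1-|I|}=\int_{\mathbb R^d}\int_{\mathbb R}J_I(x)\prod_{i\in I}h_i(g_i(x)-t)\;\mathbb E_{x,t}\Psi\;dt\,dx.\tag{3}$$
Here $\mathcal H^k$ is Hausdorff measure, and $\mathbb E_{x,t}$ sets $u_i=g_i(x)-t$ for $i\in I$ and averages over the other weights. To obtain (3), fix $u_a$, apply the coarea formula [8] to $x\mapsto(g_j-g_a+u_a)_{j\in I\setminus\{a\}}$, and substitute $u_a=g_a(x)-t$.

At a given $(x,t)$, evaluate $h_i$ and $\eta_i$ at $g_i(x)-t$, and put $p_i=\Pr[f_i(x)<t]$. Then $h_i=\eta_ip_i$. Formula (3) gives
$$\mathbb EV\le\iint\sum_{|I|=d+1}J_I\prod_{i\in I}h_i\prod_{l\notin I}(1-p_l)\,dt\,dx.\tag{4}$$

For each $I$, choose $a\in I$ with the largest $\eta_a$. Hadamard's inequality and the arithmetic–geometric mean inequality give
$$J_I\prod_{j\in I\setminus\{a\}}\eta_j\le\prod_{j\in I\setminus\{a\}}\eta_j|\zeta_j-\zeta_a|\le\frac1d\sum_{b\in I\setminus\{a\}}\eta_b^d|\zeta_b-\zeta_a|^d.$$
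Multiply by $h_a\prod_{j\in I\setminus\{a\}}p_j$, use $\eta_b\le\eta_a$, and enlarge the sum to all pairs in $I$:
$$J_I\prod_{i\in I}h_i\le\frac1d\sum_{\{a,b\}\subset I}h_ah_b\min(\eta_a,\eta_b)^{d-1}|\zeta_a-\zeta_b|^d\prod_{j\in I\setminus\{a,b\}}p_j.$$

Substitute this in (4). For a fixed pair $\{a,b\}$, the sum
$$\sum_{\substack{I\supset\{a,b\}\\|I|=d+1}}\ \prod_{j\in I\setminus\{a,b\}}p_j\prod_{l\notin I}(1-p_l)$$
is the probability that exactly $d-1$ other sites have $f_l(x)<t$. Reading (3) from right to left for this pair, whose Jacobian is $|\zeta_a-\zeta_b|$, we obtain
$$\mathbb EV\le\frac1d\,\mathbb E\sum_{a<b}\min(Y_a,Y_b)\,m_{ab}.$$

Finally, let $H_\lambda=\{i:Y_i>\lambda\}$. Lemma 7 holds for all subsets simultaneously, so
$$\sum_{a<b}\min(Y_a,Y_b)m_{ab}=\int_0^\infty\sum_{\{a,b\}\subseteq H_\lambda}m_{ab}\,d\lambda\le4^d\omega\int_0^\infty(|H_\lambda|-1)_+\,d\lambda.$$
The last integral equals $\sum_iY_i-\max_iY_i$. This proves the theorem with $C_d=4^d\omega/d$. ∎

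**Proof of Corollary 2.** (a) The standard Gaussian hazard rate at $z$ is at most $1+|z|$. Hence $\mathbb EY_i=O(\sigma^{1-d})$.

(b) Add $\varepsilon\xi_i$ to $u_i$, with independent $\xi_i$ satisfying $\Pr[\xi_i>v]=(1-v)^d$ on $[0,1]$. Then $\mathbb EY_i=d^d\varepsilon^{1-d}$. Some outcome has at most the expected number of vertices.

(c) The upper tail probability of $u_i$, evaluated at $u_i$, is uniform on $[0,1]$. Hence $\Pr[Y_i>\lambda]\le\phi/\lambda$. Since $(k-1)_+\le\binom k2$, independence gives
$$\mathbb E(|H_\lambda|-1)_+\le\min\{n,\ n\phi/\lambda,\ (n\phi/\lambda)^2\}.$$
Integrating gives $\mathbb EV=O(\phi n\log n)$.

Every vertex has degree three. An edge without vertices is a whole bisector, and it contributes $\omega$ to (2), by the case $n=2$ of that identity. There are therefore at most $n-1$ such edges, and the complexity is $O(n+V)$. ∎

## 4. Faces of all dimensions: proof of Theorem 3

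**Lemma 8.** Almost surely, the complexity is at most $2^{d+2}$ times the number of nonempty sets $F_J$.

*Proof.* Near a point of $F_J$, the differences $f_j-f_a$, for a fixed $a\in J$ and $j\in J\setminus\{a\}$, form part of a coordinate system. So for each nonempty $I\subseteq J$, the set $F_I$ is locally the product of $F_J$ with a convex cone.

Given a face $\Phi\subseteq F_I$, choose a face $Z\subseteq F_J$ that meets $\overline\Phi$, with $|J|$ largest. The local structure implies $Z\subseteq\overline\Phi$. Maximality then implies that $Z$ is closed. Since $Z$ is also open in $B_J$, it is one of the at most two components of $B_J$. By the local structure, $Z$ and $I$ determine $\Phi$, and there are at most $2^{d+1}$ choices of $I\subseteq J$. ∎

Call a set $I$ with $2\le|I|\le d+1$ *robust* if some witness $x\in B_I$ satisfies $f_l(x)\ge f_i(x)+\sigma$ for all $i\in I$ and $l\notin I$.

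We charge each robust set to its lightest site. The convex "cores" of [9] likewise compare a site only with heavier sites. The packing argument is in the spirit of Dudley [5].

**Lemma 9.** Any $n$ weighted sites have $O(n\sigma^{-(d-1)/2}\log(2/\sigma))$ robust sets.

*Proof.* Fix a site $s=0$ and $1\le k\le d$. Consider the robust sets $\{s\}\cup J$ with $|J|=k$ in which $s$ is lightest. Let $y_J\ne0$ be the inverted witness. Using (1), write
$$\Psi_J(y):=\frac1k\sum_{p\in J}\psi_p(y)=A_J|y-c_J|^2+A_J',$$
where $A_J>0$ and $A'_J\ge0$. Put $\delta=\sigma/d$ and $r_J=|y_J-c_J|$.

We have $\Psi_J(y_J)=1$ and $\Psi_J(0)\le1$. For another such set $K$, we have $\Psi_J(y_K)\ge1+\delta$, since all terms are at least $1$ and a term indexed by $J\setminus K$ is at least $e^{2\sigma}$. As $A_Jr_J^2\le1$, it follows that
$$r_J>0,\qquad|c_J|\le r_J,\qquad|y_K-c_J|^2\ge(1+\delta)r_J^2.$$
In particular, $\sqrt{1+\delta}\,r_J\le2r_K+r_J$, so $r_K\ge\delta r_J/6$. The radii therefore occupy $O(\log(2/\sigma))$ dyadic ranges.

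Let $T_J$ be the tube of points
$$z=(1-\lambda)y_J+\lambda c_J+v,\qquad\tfrac14\le\lambda\le\tfrac34,\quad|v|\le r_J\sqrt\delta/5.$$
For $z\in T_J$, $K\neq J$ and $D=|y_J-y_K|>0$,
$$\begin{aligned}|z-y_K|^2-|z-y_J|^2&=(1-\lambda)D^2+\lambda\big(|c_J-y_K|^2-r_J^2\big)+2\langle v,y_J-y_K\rangle\\&\ge\tfrac14(D^2+\delta r_J^2)-\tfrac25r_J\sqrt\delta\,D>0.\end{aligned}$$
Thus the tubes are pairwise disjoint. Each $T_J$ has volume $\Omega(r_J^d\delta^{(d-1)/2})$ and lies within distance $3r_J$ of the origin. So each dyadic range contains $O(\delta^{-(d-1)/2})$ sets $J$. Sum over the ranges, $k$ and $s$. ∎

**Upper bound.** Form a sample $R$ by keeping each site independently with probability $1/2$. Put $u_l'=u_l+\sigma$ if $l\in R$, and $u_l'=-\infty$ otherwise. By hypothesis,
$$\Pr[u_l'>v]=\tfrac12\Pr[u_l>v-\sigma]\le\Pr[u_l>v].$$
So the independent variables $u_l'$ are stochastically dominated by the $u_l$.

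Fix $I$ with $2\le|I|\le d+1$, and condition on its weights. The event $F_I\ne\emptyset$ is decreasing in every other weight. It therefore becomes at least as likely when $u_l$ is replaced by $u_l'$ for all $l\notin I$. Hence
$$\Pr[I\subseteq R\text{ and }I\text{ is robust in }R]\ge2^{-|I|}\Pr[F_I\ne\emptyset].$$
Sum over $I$, add the $n$ singletons, and apply Lemmas 8 and 9.

**Lower bound on the exponent.** Let $k=\lfloor\sqrt d\rfloor\ge2$ and let $\sigma$ be small. Take $k$ mutually orthogonal $k$-dimensional subspaces. On the unit sphere of each, place $N=\Theta(\rho^{1-k})$ sites at mutual distance at least $\rho$.

Choose one site $p_i$ from each sphere and put $x=\sum_ip_i$. The chosen sites have squared distance $k-1$ from $x$. All others have squared distance at least $k-1+\rho^2$. The gradients of the chosen sites are affinely independent, and the configuration $(x,p_1,\dots,p_k)$ is the same for every choice, up to isometry. By the implicit function theorem, there is $c=c(d)>0$ such that all $N^k$ choices give faces whenever every $|u_i|\le c\rho^2$.

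Use centered Laplace noise of scale $2\sigma$ and take $\rho^2=C\sigma\log(1/\sigma)$ with $C$ large. The condition on the $u_i$ then holds with probability at least $1/2$. For $n\ge kN$, sufficiently distant copies of this configuration give expected complexity
$$\Omega(nN^{k-1})=\Omega\big(n\,(\sigma\log(1/\sigma))^{-(k-1)^2/2}\big).$$
Since $(k-1)^2/2=d/2-O(\sqrt d)$, Theorem 3 follows. ∎

## 5. The planar algorithm and the $O(n\log n)$ bound

Scale the weights to be at most $1$, if necessary. Number the sites so that $w_1\ge\dots\ge w_n$, breaking ties randomly. As observed in [10], this is a uniformly random order.

For a subset $T$ of the sites, let $\mathrm{Del}(T)$ be its ordinary Delaunay graph, with degeneracies resolved by one fixed infinitesimal perturbation. It has at most $3|T|$ edges. If a closed disc contains exactly two points of $T$, they are adjacent in $\mathrm{Del}(T)$.

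Define a graph $G$ by joining $s_j$ and $s_k$, for $j<k$, when they are adjacent in $\mathrm{Del}(\{s_1,\dots,s_j,s_k\})$. Given this set of $j+1$ points, $\{s_j,s_k\}$ is a uniformly random pair in it. The pair is therefore an edge with probability at most $6/j$, and
$$\mathbb E|G|=O(n\log n).\tag{5}$$

We record one property of $G$:

**(N)** If $z$ is a Euclidean closest site to $s_k$ among $s_1,\dots,s_j$, where $j<k$, then $zs_k\in G$.

Indeed, the closed disc with diameter $zs_k$ contains no other site of that prefix.

Now prune $G$. For each site $v$, set
$$\Lambda(v)=\min\Big\{\frac{2|v-z|}{w_z-w_v}:\ zv\in G,\ w_z>w_v\Big\},$$
with $\min\emptyset=\infty$. Let $G'$ consist of the edges $ps\in G$ with $|p-s|\le\min(\Lambda(p),\Lambda(s))$.

**Lemma 10.** If $f_k(x)<f_i(x)$ for every $G'$-neighbor $s_i$ of $s_k$, then $s_k$ is the unique nearest site of $x$.

*Proof.* Call a pair $j<k$ *contested* if, at some point $x'$,
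$$f_j<f_i\ \text{ for } i<j,\qquad f_j\le f_i\ \text{ for } i<k,\qquad f_k\le f_j.$$
We first show that contested pairs lie in $G'$. Put $\lambda=|x'-s_j|/w_j$. For $i<j$, we have $|x'-s_i|>|x'-s_j|\ge|x'-s_k|$. The closed disc centered at $x'$ and passing through $s_j$ shows that $s_js_k\in G$.

If $v\in\{s_j,s_k\}$ and $w_z>w_v$, then $|x'-v|\le\lambda w_v$ and $|x'-z|\ge\lambda w_z$. Hence $|v-z|\ge\lambda(w_z-w_v)$. It follows that $|s_j-s_k|\le2\lambda\le\Lambda(v)$, so the edge survives pruning.

Now take $x$ as in the lemma, and suppose some $i<k$ has $f_i(x)\le f_k(x)$. Walk straight from $s_k$ toward $x$, stopping at the first point $x'$ where an earlier site ties with $s_k$. Let $j$ be the least index of such a site. The pair $j<k$ is contested, so $f_k(x)<f_j(x)$. But $\{f_k<f_j\}$ is an open disc or half-plane, because $w_k\le w_j$. It contains $s_k$ and $x$, hence $x'$, a contradiction.

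So $s_k$ strictly beats all earlier sites at $x$. If some $l>k$ has $f_l(x)\le f_k(x)$, take the least such $l$. Then $k<l$ is contested, again contradicting the hypothesis. ∎

By Lemma 10 and (1), inversion at a site $s$ turns its cell into the complement of a union of $\deg_{G'}s$ discs. The boundary of a union of $k$ discs has $O(k)$ arcs and can be computed in $O(k\log k)$ time [12]. The diagram therefore has complexity $O(n+|G'|)$. With (5), this proves the upper bound of Theorem 4.

**The algorithm.**

1. Sort the sites by decreasing weight. In this order, run the incremental Delaunay algorithm with conflict lists [4]. Record $s_js_k$ whenever $s_k$ conflicts with a triangle created at step $j$, including unbounded triangles. Together with all pairs having $j\le2$, these are exactly the edges of $G$.
2. Scan $G$ to compute $\Lambda$ and $G'$.
3. Compute each cell from its $G'$-neighbors by inversion and a union of discs. Remove duplicate arcs and assemble the planar map by a plane sweep.

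The order is random, so Steps 1 and 2 take $O(n\log n)$ expected time [4]. Step 3 takes $O((n+|G'|)\log n)$ time. By (5), the total is $O(n\log^2n)$ in expectation. The next lemma gives the remaining claims of Theorem 5.

## 6. Bounded densities: proof of Theorem 5

**Lemma 11.** For i.i.d. weights with density at most $\phi$ on $(0,1]$, we have $\mathbb E|G'|=O(n\log(2\phi))$.

*Proof.* Let the *quantile* $\tau_v$ of a site $v$ be the probability that a fresh weight exceeds $w_v$. The quantiles are independent and uniform on $[0,1]$. They satisfy
$$|w_v-w_z|\ge|\tau_v-\tau_z|/\phi.$$

For an edge $ps\in G'$, write $a=\tau_p<b=\tau_s$ and $L=L(b)=4\phi/b\ge4$. We distinguish three types of edge.

*Type 1: $a\ge L^{-4}$.* Let $R_a$ be a sample containing each site independently with probability $a$. Summing over ordered pairs,
$$\sum_{p,s}\Pr[ps\in G\mid\tau_p=a,\tau_s=b]=\sum_{p,s}\Pr[ps\in\mathrm{Del}(R_a)\mid p,s\in R_a]\le\frac{6\,\mathbb E|R_a|}{a^2}=\frac{6n}a.$$
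The expected number of these edges is at most
$$\int_0^1\int_{L^{-4}}^b\frac{6n}a\,da\,db\le24n\int_0^1\log\frac{4\phi}b\,db=O(n\log(2\phi)).$$

*Type 2: $p$ is the heaviest $G'$-neighbor of $s$.* There are at most $n$ such edges.

*Type 3: $a<L^{-4}$, and $s$ has a $G'$-neighbor $p'$ heavier than $p$.* Note that $a\le b/4$.

Let $z$ be a Euclidean closest site to $s$ among those of quantile at most $b/2$. Since $p$ is one of these sites, $|s-z|\le|s-p|$. Property (N) gives $\Lambda(s)\le L|s-z|$. Both $|s-p|$ and $|s-p'|$ are therefore at most $L|s-z|$. In particular:

**(i)** No site at distance less than $|s-p|/L$ from $s$ has quantile at most $b/2$.

Let $q$ be the Euclidean closest site to $p$ among those heavier than $p$, with ties broken by a fixed rule on locations. Put $\rho=|p-q|$. Then $\rho\le|p-p'|\le2L|s-p|$. By (N), we also have $|s-p|\le\Lambda(p)\le2\phi\rho/(a-\tau_q)$. Thus:

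**(ii)** $\ \rho/(2L)\le|s-p|\le2\phi\rho/(a-\tau_q)$.

Fix $p$. Condition on $\tau_p=a$, on the nonempty set of heavier sites, and on their quantiles. The remaining quantiles are independent and uniform on $(a,1)$, with density at most $2$.

For a given $b$, cover the region (ii) by
$$M=\Big\lceil\log_2\frac{4L\phi}{a-\tau_q}\Big\rceil$$
annuli centered at $p$, each with radii $r$ and $2r$. Partition each annulus into $O(L^2)$ pieces of diameter less than $r/L$.

Suppose a piece contains $k\ge1$ remaining sites. For one of them to satisfy (i), the other $k-1$ must have quantiles above $b/2$. Summed over the $k$ choices of $s$, the conditional probability of this is at most
$$k(1-b/4)^{k-1}\le4/b\le L.$$
So the expected number of Type 3 edges with heavier endpoint $p$ has density $O(L^3M)$ in $b$.

Given only $a$ and the set of heavier sites, $\tau_q$ is uniform on $(0,a)$. Since $\phi\le L<a^{-1/4}$, we get $\mathbb EM=O(\log(1/a))$. The expected number of Type 3 edges is therefore at most
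$$O(n)\int_0^1L^3\int_0^{L^{-4}}\log\frac1a\,da\,db=O(n)\int_0^1\frac{1+4\log L}{L}\,db=O(n).\qquad∎$$

## 7. The $\Omega(n\log n)$ lower bound

We build a tiny cluster whose diagram has $\Omega(\log n)$ cells running through a very thin circular band. We then add $\Omega(n)$ outer sites whose cells all cut across the band.

The difficulty is that one unexpectedly heavy site can erase many of the thin cells. We confine this damage by arranging the gaps between possible weights in a binary tree.

### Random lines

**Lemma 12.** Let $N\ge2$ be a power of two. There are group sizes $n_0,\dots,n_{N-1}$, with sum at most $2^{5N}$, such that the following holds for every $0<\Delta\le1$.

There are reals $q_j$, test values $z_j\in[1,1+\Delta]$, and a finitely supported distribution $\mu$ on $[0,\infty)$. Give each member of group $i$ the line $z\mapsto q_i+Az$, with its own independent $A\sim\mu$. Then, for each $j$, with probability at least $1/3$ the maximum of all lines at $z_j$ is attained only in group $j$.

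*Proof.* Regard $0,\dots,N-1$ as the leaves of a complete binary tree. Identify each *gap* $g\in\{1,\dots,N-1\}$ with the lowest common ancestor of leaves $g-1$ and $g$. Its *height* $h(g)$ is the exponent of $2$ in $g$. The highest gap between two leaves is their lowest common ancestor.

Put $\delta=\Delta/N$ and choose $K>4N/\delta$. Define
$$a_j=\sum_{g\le j}K^{h(g)},\qquad q_j=-\sum_{g\le j}K^{h(g)}(1+g\delta),\qquad z_j=1+(j+\tfrac12)\delta.$$
Let $\mu$ be supported on $a_0<\dots<a_{N-1}$, with tails
$$\Pr[A\ge a_j]=T_j:=\prod_{g\le j}2^{-h(g)-4}.$$
Set $n_j=1/T_j$. These sizes do not depend on $\Delta$. Since $\sum_gh(g)<N$, their sum is at most $2n_{N-1}\le2^{5N}$.

Call a gap $g$ *breached* if a member of some group $i<g$ draws $A\ge a_g$. This has probability at most
$$T_g\sum_{i<g}n_i\le2T_gn_{g-1}=2^{-h(g)-3}.$$
Call $j$ *good* if no ancestor of leaf $j$ is breached and some member of group $j$ draws $A\ge a_j$. There is one ancestor of each height, so
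$$\Pr[j\text{ is good}]\ge1-e^{-1}-\sum_{h\ge0}2^{-h-3}>\tfrac13.$$

Suppose $j$ is good, and write $\ell_i(z)=q_i+a_iz$. Some line of group $j$ has value at least $\ell_j(z_j)$ at $z_j$. Consider a member of a group $i\ne j$ that draws $a_k$. Let $h$ be the height of the lowest common ancestor of $i$ and $j$. Since
$$\ell_g(z)-\ell_{g-1}(z)=K^{h(g)}(z-1-g\delta),$$
summing over the gaps between $i$ and $j$ gives
$$\ell_j(z_j)-\ell_i(z_j)\ge\delta K^h/2.$$

If $k\le i$, this member loses at $z_j$. If $k>i$, the lowest common ancestor of $i$ and $k$ is breached. It is an ancestor of $i$ but not of $j$, so its height is less than $h$. The member's gain over $\ell_i$ is then
$$(a_k-a_i)z_j\le2NK^{h-1}<\delta K^h/2,$$
and it loses again. ∎

### Realization in the plane

Given large $n$, take the largest power of two $N$ with $2^{5N}\le n/2$. Then $N=\Omega(\log n)$, and $m=n-\sum_jn_j\ge n/2$.

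**Outer sites.** On the half-plane $x_1>0$, define $z(x)=|x|^2/x_1$. The curve $z=1$ is a circle through the origin, with the origin removed. Choose $m$ distinct points $v_1,\dots,v_m$ on it.

Rotate the tangent at each $v_k$ slightly about $v_k$. This gives a line $L_k$ that crosses the circle transversally and has the origin and all other $v_l$ strictly on one side. Let the outer site $p_k$ be the reflection of the origin in $L_k$.

On $L_k$ near $v_k$, the Euclidean closest points among $0,p_1,\dots,p_m$ are exactly $0$ and $p_k$. By transversality, there is $\Delta\in(0,1]$ such that $z$ takes every value in $[1,1+\Delta]$ on each of these $m$ segments. Apply Lemma 12 with this $\Delta$. Choose $x_{jk}$ on the $k$th segment with $z(x_{jk})=z_j$.

**Cluster and weights.** For small $\varepsilon>0$, place the $n_j$ sites of group $j$ at distinct points within distance $\varepsilon^2$ of $(\varepsilon q_j,0)$. Give all $n$ sites independent weights $\exp(\varepsilon A+\varepsilon^2\xi)$, where $A\sim\mu$ and $\xi$ is independent and uniform on $[0,1]$. This distribution has a density, so the diagram is almost surely generic.

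Uniformly near the points $x_{jk}$, as $\varepsilon\to0$, a site of group $i$ has
$$f(x)=\log|x|-\varepsilon\,\frac{q_i+Az(x)}{z(x)}+O(\varepsilon^2),$$
while $p_l$ has $f(x)=\log|x-p_l|+O(\varepsilon)$. Here the constants depend on the choices already made.

**Counting edges.** Suppose $j$ is good. There are only finitely many outcomes of the variables $A$. So we can fix a small disc about $x_{jk}$ on which the strict inequalities of Lemma 12 persist, and on which $p_k$ is strictly the closest outer site.

For sufficiently small $\varepsilon$, every nearest site of a point in this disc is $p_k$ or a member of group $j$. Both possibilities occur, since the disc contains points strictly on both sides of $L_k$. By connectedness and genericity, $p_k$ shares an edge with a member of group $j$.

Different pairs $(j,k)$ give different edges. The expected number of edges is thus at least $mN/3=\Omega(n\log n)$.

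### A single distribution

Let $1/\theta$ be a positive integer. Suppose each weight follows the distribution above with probability $\theta$, and is otherwise smaller than everything in its support. Multiply the group sizes by $1/\theta$, and choose the largest $N$ with $2^{5N}\le\theta n/2$.

The estimates in Lemma 12 are unchanged, and the lighter sites cannot interfere. Each pair $(j,k)$ now yields an edge with probability at least $\theta/3$. For $n$ large in terms of $\theta$, the expected number of these edges is at least $c\theta n\log n$, where $c>0$ is absolute.

Given $\alpha_n\to0$, choose $\theta_1,\nu_1,\theta_2,\nu_2,\dots$ in turn. Take the integers $\nu_r$ increasing and large enough for the preceding bound, with
$$\theta_r\le2^{-r-1},\qquad\alpha_{\nu_r}\le c\theta_r/2,\qquad\nu_r\sum_{l>r}\theta_l\le\theta_r/6.$$
Take the distribution constructed for $(n,\theta)=(\nu_r,\theta_r)$. With $\varepsilon$ small, we can scale it to be supported in $[2^r,2^{r+1})$. Mix these distributions with masses $\theta_r$, and spread the remaining mass uniformly on $[1,2)$.

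Among $\nu_r$ sites, the probability that any draws from a later distribution is at most $\theta_r/6$. So each pair $(j,k)$ still yields an edge with probability at least $\theta_r/6$. The expected complexity is at least $\alpha_{\nu_r}\nu_r\log\nu_r$ for every $r$. This completes the proof of Theorem 4. ∎

## 8. Open questions

For $d\ge3$, our linear bound for Gaussian noise counts only vertices; the bound on all faces needs the tail condition of Theorem 3. We do not determine the exact exponent of $1/\sigma$, or whether the logarithm in Corollary 2(c) is necessary. Our algorithm is planar, and near-linear construction in higher dimensions is a natural next step.
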